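\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm,hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\init}{\mathsf{in}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Trop}{Trop}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\val}{val}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

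\title{Sch\"onness is a metric property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterize sch\"on subvarieties of algebraic tori without reference to tropicalizations, Gr\"obner bases, or compactifications. In every characteristic, a smooth subvariety is sch\"on if and only if its secant and conormal vectors satisfy one equation of integral dependence. Over $\C$, it is sch\"on if and only if it has positive reach in the flat metric of the torus, and this already follows from uniform linear local contractibility. In particular, sch\"onness is a bi-Lipschitz invariant. As applications, we decide sch\"onness in singly exponential time, and we reduce sch\"onness of the Grassmannian $\Gr_0(r,n)$ to a single inequality.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a closed irreducible subvariety of $T=\GG_m^N$, of dimension $d$, over an algebraically closed field $k$. Following Tevelev \cite{Tevelev} and Helm--Katz \cite{HK}, one calls $X$ \textit{sch\"on} when $\init_wX$ is smooth for every $w\in\Trop(X)$. This is the hypothesis under which tropical methods produce toroidal compactifications and log canonical models \cite{HKT}. It is also hard to verify, because it is a separate condition on each cone of a fan that must first be computed.

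The open Grassmannian $\Gr_0(r,n)$, where no Pl\"ucker coordinate vanishes, shows the difficulty. Over $\C$ it is sch\"on for $r=2$ \cite{Tevelev}, and for $(r,n)=(3,6)$ \cite{Luxton} and $(3,7)$ \cite{Corey}. Corey and Luber settled $(3,8)$ by treating $57\,344$ orbits of cones by computer \cite{CL1}. They later showed that $\Gr_0(3,n)$ is not sch\"on for $n\geq 12$ \cite{CL2}. One would like to know which property of $X$ itself these computations detect. We answer this for all subvarieties of tori.

Since $\init_0X=X$, we assume that $X$ is smooth. For $x\in X$, let $L_x\subset k^N$ be the tangent space of $x^{-1}X$ at the identity. For $x,y\in X$, define the \textit{secant vector}
\begin{equation*}
\xi=\xi(x,y)=(y_1/x_1-1,\ldots,y_N/x_N-1).
\end{equation*}
On the irreducible variety
\begin{equation*}
S(X)=\{(x,y,\nu)\,:\,x,y\in X,\ \nu\in L_x^{\perp}\},
\end{equation*}
consider the function $h=\langle\nu,\xi\rangle$ and the vector of functions $q=(\nu_i\xi_j\xi_l)_{1\leq i,j,l\leq N}$.

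\begin{theorem}\label{thm:identity}
In any characteristic, a smooth subvariety $X\subset T$ is sch\"on if and only if there are $e\geq1$ and forms $P_i$ of degree $i$, with coefficients in $k$, such that
\begin{equation}\label{eq:identity}
h^e+P_1(q)h^{e-1}+\cdots+P_e(q)=0\quad\text{on }S(X).
\end{equation}
For $k=\C$, this holds if and only if there is a constant $C$ such that
\begin{equation}\label{eq:inequality}
\dist(\xi(x,y),L_x)\leq C\,|\xi(x,y)|^2\quad\text{for all }x,y\in X.
\end{equation}
\end{theorem}

For a linear subvariety $h=0$, which explains at once why complements of hyperplane arrangements are sch\"on.

Now let $k=\C$, and give $T=\C^N/(2\pi i\Z)^N$ its flat metric. Write $B(x,s)$ for an open ball, and $\omega$ for the volume of the unit ball of $\C^d$. We always measure distances between points of $X$ in $T$.

\begin{theorem}\label{thm:metric}
For a smooth subvariety $X\subset(\C^*)^N$, the following are equivalent.
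\begin{enumerate}
\item $X$ is sch\"on.
\item $X$ has \emph{positive reach}: for some $\rho>0$, every point of $T$ at distance less than $\rho$ from $X$ has a unique nearest point on $X$.
\item $X$ is \emph{uniformly linearly locally contractible}: for some $\rho>0$ and $\lambda\geq1$, the inclusion $X\cap B(x,s)\to X\cap B(x,\lambda s)$ is null-homotopic for all $x\in X$ and $0<s\leq\rho$.
\item For some $0<\rho<\pi$ and $\theta<2$, we have $\vol(X\cap B(x,\rho))\leq\theta\,\omega\rho^{2d}$ for all $x\in X$.
\end{enumerate}
\end{theorem}

Condition (3) involves only the metric space $X$, and $\lambda$ may be arbitrarily large. Nevertheless, it controls the scheme structure of every initial degeneration.

\begin{corollary}\label{cor:lipschitz}
Let $X\subset(\C^*)^N$ and $X'\subset(\C^*)^{N'}$ be subvarieties that are bi-Lipschitz homeomorphic. If $X$ is sch\"on, then so is $X'$.
\end{corollary}

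\noindent Example \ref{ex:sharp} shows that neither the inner metric nor a curvature bound detects sch\"onness, and that the constant $2$ in (4) cannot be increased.

Theorem \ref{thm:identity} also gives an algorithm that never computes $\Trop(X)$.

\begin{corollary}\label{cor:algorithm}
Suppose the ideal of a smooth subvariety $X\subset(\C^*)^N$ is generated by $m$ integer polynomials of degree at most $D\geq2$, with coefficients of bit size at most $\tau$. One can decide whether $X$ is sch\"on in time $\tau^{O(1)}(mND)^{O(N)}$.
\end{corollary}

For the Grassmannian, the criterion becomes an estimate on the solutions of the scattering equations (Theorem \ref{thm:grassmannian}). This stops short of a classification of the sch\"on Grassmannians. We reduce each of the finitely many pairs $(r,n)$ left open in \cite{CL2} to one inequality, but we do not decide these inequalities.

\begin{remark}
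Several of the ideas have precedents. For hypersurfaces, Theorem \ref{thm:identity} is related to Kouchnirenko's description of nondegeneracy by the logarithmic Jacobian ideal \cite{Kouchnirenko}. Teissier used integral dependence to express Whitney's conditions \cite{Teissier}, and secant conditions over valued fields are central to Halupczok's stratifications \cite{Halupczok}. Inequality \eqref{eq:inequality} is a logarithmic form of Federer's criterion for positive reach \cite{Federer}.

The closest results to Corollary \ref{cor:lipschitz} say that a Lipschitz regular complex germ is smooth \cite{BFLS,Sampaio}. There are variants at infinity in $\C^N$ \cite{FS1}, and under metric and topological hypotheses on a germ and its link \cite{FS2}. Like those papers, we pass to a tangent cone and use an argument of Prill \cite{Prill}. The difference is that our $X$ is already smooth. The singularities to be excluded lie on its degenerations, which may be nonreduced.
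\end{remark}

The paper is organized as follows. In \S\ref{sec:secants} we detect singular points of initial degenerations by secants over a valued field. In \S\ref{sec:identity} we deduce Theorem \ref{thm:identity} and Corollary \ref{cor:algorithm}. In \S\ref{sec:rescaling} we show that a variety that is not sch\"on has a nonlinear affine variety as a rescaling limit. In \S\ref{sec:metric} we show that condition (3) forbids such limits, and we prove Theorem \ref{thm:metric}. We return to the Grassmannian in \S\ref{sec:grassmannian}. All statements are clear when $X$ is a point, so we assume $d\geq1$.

\section{Initial degenerations and secants}\label{sec:secants}

\subsection{Valued fields}
Let $K=k((t^{\R}))$ be the field of Hahn series. It is algebraically closed. Denote by $R$ its valuation ring and by $\fm$ the maximal ideal, so that $R/\fm=k$. We use the absolute value $e^{-\val}$ on $K$ and the maximum norm on $K^N$.

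Any $d$-dimensional linear subspace $L\subset K^N$ is carried to $K^d\times0$ by an element of $\mathrm{GL}_N(R)$, and this group preserves the norm. It follows that, for $c\geq0$,
\begin{equation}\label{eq:dual}
\dist(\xi,L)\leq c\quad\Longleftrightarrow\quad|\langle\nu,\xi\rangle|\leq c\,|\nu|\ \text{ for all }\nu\in L^\perp.
\end{equation}

Given $x\in X(K)$, let $w=\val(x)$, and let $\bar x\in T(k)$ be the vector of leading coefficients. We use three standard facts; see \cite[\S5]{Gubler} and \cite[\S3.2]{MS} for the first two.
\begin{enumerate}
\item[(F1)] The closure of $x^{-1}X_K$ in $T_R$ has special fiber $\bar x^{-1}\init_wX$, which has pure dimension $d$.
\item[(F2)] Every closed point of $\init_wX$ equals $\bar x$ for some $x\in X(K)$ with $\val(x)=w$.
\item[(F3)] Consider finitely many conditions $f=0$, $f\neq0$, or $|f|<|g|$, where $f,g$ are polynomials over $K$. If they have a solution in a valued field extension of $K$, of any rank, then they have a solution in $K$ \cite{Robinson}.
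\end{enumerate}

\subsection{The secant criterion}
The next proposition is the main algebraic step. Only secants through one fixed point $x$ enter into it.

\begin{proposition}\label{prop:secant}
Let $x\in X(K)$ and $w=\val(x)$. The following are equivalent, where $\xi=\xi(x,y)$ runs over the secant vectors with $y\in X(K)$ and $0<|\xi|<1$.
\begin{enumerate}
\item The scheme $\init_wX$ is smooth at $\bar x$.
\item For all such $\xi$, we have $\dist(\xi,L_x)\leq|\xi|^2$.
\item For all such $\xi$, we have $\dist(\xi,L_x)<|\xi|$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $Z\subset\A^N_K$ be the closure of $x^{-1}X_K-(1,\ldots,1)$. It is smooth at $0$ with tangent space $L_x$. Its nonzero points in $\fm^N$ are exactly the vectors $\xi$ of the statement. Set
\begin{equation*}
A=R[\xi]/(I(Z)\cap R[\xi]),\qquad Z_0=\Spec A/\fm A.
\end{equation*}
The ring $A$ is a domain with fraction field $F=K(Z)$. By (F1), condition (1) says that $Z_0$ is smooth at $0$.

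Suppose (1) holds. Then there are $f_1,\ldots,f_{N-d}\in I(Z)\cap R[\xi]$ whose linear parts $\ell_i$ are linearly independent modulo $\fm$. These linear forms cut out $L_x$ and extend to a coordinate system on $R^N$. Hence $\dist(\xi,L_x)=\max_i|\ell_i(\xi)|$. The $f_i$ have no constant term, so $f_i(\xi)=0$ gives $|\ell_i(\xi)|\leq|\xi|^2$. This proves (2), and (2) clearly implies (3).

Now suppose (3) holds. Choose coordinates $\xi=(a,b)$ over $R$, with $a=(a_1,\ldots,a_d)$, such that $L_x=\{b=0\}$. Then (3) says that
\begin{equation}\label{eq:ba}
|b|<|a|\quad\text{for every nonzero }(a,b)\in Z(K)\cap\fm^N.
\end{equation}

\textbf{Step 1}: \textit{The origin is isolated in $Z_0\cap\{a=0\}$.} Otherwise this scheme contains an irreducible curve through $0$. Let $\mathfrak q\subset\mathfrak n$ be the primes of $A$ corresponding to the curve and to $0$. All $a_i$ lie in $\mathfrak q$, and some $b_j$ does not.

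Choose a valuation ring $W$ of $F$ that contains $A$, whose maximal ideal lies over $\mathfrak n$, and that has a prime $\mathfrak q'$ over $\mathfrak q$. Since $W$ dominates $R$, its valuation extends that of $K$. In this valuation all the coordinates have absolute value less than $1$. Moreover $|a_i|<|b_j|$ for all $i$, since otherwise $b_j\in a_iW\subset\mathfrak q'$. By (F3), some point of $Z(K)$ satisfies the same inequalities. This contradicts \eqref{eq:ba}.

Thus $R[a]\to A$ is quasi-finite at $\mathfrak n$. The quasi-finite locus is open, so $F$ is finite over the subfield generated by $K$ and the $a_i$. As $\dim Z=d$, the $a_i$ are algebraically independent over $K$.

\textbf{Step 2}: \textit{The projection has local degree one.} Let $O$ be the henselization of $R[a]$ at $(\fm,a)$. It is a normal domain \cite[Tag 06DI]{Stacks}, and $O/(a)=R$ because $R$ is henselian. By Step 1 and \cite[Tag 04GG]{Stacks}, the ring $A\otimes_{R[a]}O$ has a direct factor $A'$ that is local and finite over $O$, and whose closed point lies over $\mathfrak n$. This factor is torsion-free over $O$. Indeed, by flatness it embeds in $F\otimes_{R[a]}O$, which is a free module over a localization of $O$.

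The ring $A'/(a)$ is local and finite over $R$, and it is a direct factor of $A/(a)$. Therefore $\Spec(A'/(a)\otimes_RK)$ is the open and closed subscheme of $Z\cap\{a=0\}$ formed by the points in $\fm^N$. By \eqref{eq:ba}, its only point is $0$. This point is reduced, since $L_x\cap\{a=0\}=0$.

So the fiber of $A'$ at the prime $(a)$ of $O$ is one-dimensional. By Nakayama's lemma, $A'$ has rank at most one over $O$. Being nonzero and torsion-free, it satisfies $O\subset A'\subset\Frac O$. Since $O$ is normal, $A'=O$.

Finally, $A'/\fm A'$ is the henselization of $Z_0$ at $0$, and $O/\fm O$ is the henselization of $\A^d_k$ at $0$. Hence $Z_0$ is smooth at $0$.
\end{proof}

\section{Proofs of Theorem \ref{thm:identity} and Corollary \ref{cor:algorithm}}\label{sec:identity}

Let $U\subset S(X)$ be the open set where $h\neq0$. Let $\Omega(X)\subset\A^{N^3}$ be the Zariski closure of the image of $q/h:U\to\A^{N^3}$. It is empty if $h$ is identically zero. One point of this affine space tests all the initial degenerations at once.

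\begin{proposition}\label{prop:origin}
The variety $X$ is sch\"on if and only if $0\notin\Omega(X)$.
\end{proposition}

\begin{proof}
At a $K$-point of $S(X)$ we have $|q|=|\nu||\xi|^2$. The inequality $|h|\leq|q|$ is automatic when $\xi=0$ or $|\xi|\geq1$. By (F2), Proposition \ref{prop:secant}, and \eqref{eq:dual}, it therefore holds on all of $S(X)(K)$ exactly when $X$ is sch\"on. So $X$ fails to be sch\"on if and only if $|q/h|<1$ at some point of $U(K)$.

Suppose there is such a point. Any polynomial over $k$ that vanishes on $\Omega(X)$ vanishes at this value of $q/h$, and hence at its reduction $0$. Thus $0\in\Omega(X)$.

Conversely, suppose $0\in\Omega(X)$. By curve selection, there is a $k((t))$-point of $U$ whose image under $q/h$ specializes to $0$. This is a $K$-point with $|q/h|<1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:identity}]
If $h=0$ then all the conditions hold, so assume that $U$ is dense. We have $0\notin\Omega(X)$ if and only if some polynomial $1+P_1+\cdots+P_e$, with $P_i$ homogeneous of degree $i$, vanishes on the image of $q/h$. After multiplying by $h^e$, this is \eqref{eq:identity}.

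Now let $k=\C$ and use Hermitian norms, so that again $|q|=|\nu||\xi|^2$. The image of $q/h$ is constructible, so its Zariski and Euclidean closures agree. Hence $0\notin\Omega(X)$ if and only if, for some $C$, we have $|\langle\nu,\xi\rangle|\leq C|\nu||\xi|^2$ on $S(X)$. Maximizing over unit vectors $\nu\in L_x^\perp$ gives \eqref{eq:inequality}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:algorithm}]
Let $f_1,\ldots,f_m$ be the generators. The space $L_x^\perp$ is spanned by the vectors $v_j(x)=(x_i\,\partial f_j/\partial x_i)_i$, and at most $N$ of them are needed at any point. For each $J\subset\{1,\ldots,m\}$ with $|J|\leq N$, put $\nu=\sum_{j\in J}c_jv_j(x)$ and consider the sentence
\begin{equation*}
\exists C\ \ \forall x,\xi,c:\quad\big(x\in X\text{ and }x(1+\xi)\in X\big)\ \Longrightarrow\ |\langle\nu,\xi\rangle|^2\leq C|\nu|^2|\xi|^4.
\end{equation*}
By Theorem \ref{thm:identity}, $X$ is sch\"on if and only if all these sentences are true. There are at most $(m+1)^N$ of them. Over $\R$, each has two quantifier blocks, of sizes $1$ and at most $6N$, and involves $O(m+N)$ polynomials of degree $O(D)$. The general decision algorithm \cite[Theorem~14.14]{BPR} decides such a sentence within the stated time.
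\end{proof}

\section{Reach and rescaling limits}\label{sec:rescaling}

From now on $k=\C$. Let $\tilde X=\exp^{-1}(X)$, a closed complex submanifold of $\C^N$. The covering $\exp$ is an isometry on balls of radius less than $\pi/2$, so we may check the conditions of Theorem \ref{thm:metric} on $\tilde X$.

\subsection{Federer's inequality}
For a closed complex submanifold $M\subset\C^N$ of pure dimension $d$ and $x\in M$, set
\begin{equation*}
\kappa_M(x)=\sup_{y\in M\setminus\{x\}}\frac{\dist(y-x,T_xM)}{|y-x|^2}.
\end{equation*}
The function $\kappa_M$ is locally bounded. Indeed, the quotient is at most $1/|y-x|$, and it is bounded near the diagonal by Taylor's theorem. By \cite[Theorem~4.18]{Federer}, $M$ has positive reach if and only if $\kappa_M$ is bounded.

\begin{proposition}\label{prop:reach}
The variety $X$ is sch\"on if and only if $\kappa_{\tilde X}$ is bounded.
\end{proposition}

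\begin{proof}
Take $\tilde x,\tilde y\in\tilde X$ over $x,y\in X$, and put $u=\tilde y-\tilde x$. Then $T_{\tilde x}\tilde X=L_x$ and $\xi(x,y)=e^u-1=u+O(|u|^2)$ for small $u$. Every small secant vector arises from a small $u$ in this way. Thus \eqref{eq:inequality} for small $\xi$ is equivalent to a bound $\dist(u,L_x)\leq C'|u|^2$ for small $u$. Both bounds are automatic for vectors whose length is bounded away from zero. Now apply Theorem \ref{thm:identity}.
\end{proof}

We need the following standard local consequence of a bound on $\kappa_M$.

\begin{lemma}\label{lem:graph}
Let $x\in M$ and $\kappa>0$, and suppose that $\kappa_M\leq\kappa$ on $M\cap B(x,1/\kappa)$. Put $\delta=1/(16\kappa)$.
\begin{enumerate}
\item Every $z\in B(x,\delta)$ has a unique nearest point on $M$, which depends continuously on $z$.
\item There is a holomorphic map $g:T_xM\cap B(0,2\delta)\to(T_xM)^\perp$, with $g(0)=0$ and $\|dg_a\|\leq4\kappa|a|$, such that the graph $\{x+a+g(a)\}$ lies in $M$ and contains $M\cap B(x,\delta)$. Here $\perp$ is the Hermitian complement.
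\end{enumerate}
\end{lemma}

\begin{proof}
Let $y$ be a nearest point to $z$. Then $|z-y|<\delta$ and $z-y\perp T_yM$. For $y'\in M$ we get
\begin{equation*}
|y'-z|^2\geq|y-z|^2+(1-2\kappa|z-y|)\,|y'-y|^2.
\end{equation*}
So $y$ is unique, and uniqueness implies continuity.

The second fundamental form has norm at most $2\kappa$ on $M\cap B(x,1/\kappa)$. Along a path of length $\ell<1/\kappa$ from $x$, the tangent plane therefore turns by an angle of at most $2\kappa\ell$. Hence each segment $[0,a]\subset T_xM$ with $|a|<2\delta$ lifts, under orthogonal projection, to a path in $M$ of length at most $\sqrt2\,|a|$. Along this path the angle stays below $2\sqrt2\,\kappa|a|<0.36$. The endpoints of these lifts define $g$, and the bound on $dg$ follows. The map $g$ is holomorphic because $M$ is complex.

Finally, let $z\in M\cap B(x,\delta)$, and let $y$ be the point of the graph with the same projection. Since $z-y\perp T_xM$, we have
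\begin{equation*}
\tfrac12|z-y|\leq\dist(z-y,T_yM)\leq\kappa|z-y|^2.
\end{equation*}
As $|z-y|<3\delta<1/(2\kappa)$, this forces $z=y$.
\end{proof}

\subsection{A nonlinear limit}
We say that submanifolds $M_n$ \textit{converge smoothly} to $V$ if they converge to $V$ locally in the Hausdorff sense and, near each point of $V$, they are graphs of holomorphic maps that converge to a map whose graph is $V$. In particular, $M_n$ has only one sheet near $V$.

\begin{proposition}\label{prop:limit}
If $X$ is not sch\"on, then there are $x_n\in\tilde X$ and positive $\epsilon_n\to0$ such that $M_n=\epsilon_n^{-1}(\tilde X-x_n)$ converges smoothly to a smooth algebraic set $V\subset\C^N$ of pure dimension $d$ and degree at least $2$.
\end{proposition}

\begin{proof}
By Proposition \ref{prop:reach}, the function $\kappa=\kappa_{\tilde X}$ is unbounded. We use the usual point selection argument. Given $n$, start from a point $x$ with $\kappa(x)\geq n$. If some $x'\in\tilde X$ satisfies $|x'-x|\leq n/\kappa(x)$ and $\kappa(x')>2\kappa(x)$, replace $x$ by $x'$ and repeat. The process stops, since otherwise it yields a convergent sequence on which $\kappa$ is unbounded. Let $x_n$ be the last point and put $\epsilon_n=1/\kappa(x_n)$. Then
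\begin{equation}\label{eq:normalized}
\kappa_{M_n}(0)=1,\qquad\kappa_{M_n}\leq2\ \text{ on }M_n\cap B(0,n).
\end{equation}
By Lemma \ref{lem:graph}(2) and Montel's theorem, a subsequence converges smoothly to a closed complex submanifold $V\ni0$ of pure dimension $d$, with $\kappa_V\leq2$.

By \eqref{eq:normalized}, there are nonzero $y_n\in M_n$ with $\dist(y_n,T_0M_n)\geq|y_n|^2/2$. This forces $|y_n|\leq2$. Suppose $V$ were a linear subspace. Then $M_n\cap B(0,3)$ would lie in the graph of a holomorphic map $g_n$ on $V\cap B(0,4)$, with $g_n\to0$ uniformly. The Cauchy estimates would give $\dist(y_n,T_0M_n)=o(|y_n|^2)$, a contradiction. So $V$ is not linear.

It remains to show that $V$ is algebraic. We use two classical facts \cite{Stoll,Chirka}. An analytic set $Y\subset\C^N$ of pure dimension $d$ is algebraic if and only if the nondecreasing function
\begin{equation}\label{eq:ratio}
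s\longmapsto\vol(Y\cap B(0,s))/(\omega s^{2d})
\end{equation}
is bounded. In that case, its limit as $s\to\infty$ is $\deg Y$.

Let $\Delta$ be the degree of the closure of $X$ in $\C^N$. The maps $u\mapsto(e^{\epsilon_nu}-1)/\epsilon_n$ converge locally uniformly to the identity. They carry $M_n$ to $\epsilon_n^{-1}(e^{-x_n}X-1)$, an affine-linear image of $X$, whose closure has degree $\Delta$. So the function \eqref{eq:ratio} for $V$ is bounded by $\Delta$, and $V$ is algebraic. Since $V$ is not linear, its degree is at least $2$.
\end{proof}

\section{Proofs of Theorem \ref{thm:metric} and Corollary \ref{cor:lipschitz}}\label{sec:metric}

\subsection{Linearly contractible affine varieties}
Call $V\subset\C^N$ \textit{linearly contractible} if there is $\mu\geq1$ with the following property. For all $v\in V$, $s>0$, and $j\geq0$, every continuous map $S^j\to V\cap B(v,s)$ extends to a continuous map of the $(j+1)$-ball into $V\cap B(v,\mu s)$.

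\begin{lemma}\label{lem:retraction}
If $V\subset\C^N$ is nonempty, closed, and linearly contractible, then there are a continuous map $\alpha:\C^N\to V$ and a constant $C$ with $|\alpha(z)-z|\leq C\dist(z,V)$ for all $z$.
\end{lemma}

\begin{proof}
Take a locally finite triangulation of $\C^N\setminus V$ in which each simplex $\sigma$ satisfies $\diam\sigma\leq\delta_\sigma$, where $\delta_\sigma=\dist(\sigma,V)$. Choose $v_\sigma\in V$ at distance $\delta_\sigma$ from $\sigma$. We define $\alpha$ by induction on skeleta, so that $\alpha(\sigma)\subset B(v_\sigma,C_j\delta_\sigma)$ for each $j$-simplex $\sigma$.

Send a vertex $\sigma$ to $v_\sigma$, and put $C_0=1$. If $\tau$ is a facet of a $j$-simplex $\sigma$, then $\delta_\tau\leq2\delta_\sigma$ and $|v_\tau-v_\sigma|\leq4\delta_\sigma$. Thus $\alpha(\partial\sigma)\subset B(v_\sigma,(2C_{j-1}+4)\delta_\sigma)$, and we can extend $\alpha$ over $\sigma$ with $C_j=\mu(2C_{j-1}+4)$.

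The required estimate holds off $V$ with $C=C_{2N}+2$. It shows that $\alpha$ extends continuously by the identity on $V$.
\end{proof}

\begin{proposition}\label{prop:rigid}
A smooth, linearly contractible algebraic set $V\subset\C^N$ of pure dimension $d\geq1$ has degree $1$.
\end{proposition}

\begin{proof}
For a closed set $Y$ in a vector space, write
\begin{equation*}
H^*_\infty(Y)=\varinjlim_{s\to\infty}H^*(Y\cap\{|z|>s\};\Z).
\end{equation*}
Let $\alpha$ be the retraction of Lemma \ref{lem:retraction}. As a retract of $\C^N$, the manifold $V$ is contractible. Consider the exact sequence
\begin{equation*}
H^j_c(V)\to H^j(V)\to H^j_\infty(V)\to H^{j+1}_c(V)\to H^{j+1}(V).
\end{equation*}
Together with Poincar\'e duality, it shows that $H^*_\infty(V)\cong H^*(S^{2d-1})$ and that $H^{2d-1}_\infty(V)=H^{2d}_c(V)$.

\textbf{Step 1}: \textit{Comparison with the cone at infinity.} Let $P\subset\P^{N-1}$ be the set of points at infinity of $V$. It has pure dimension $d-1$. Let $\Gamma\subset\C^N$ be the cone over $P$, and let $\Lambda=\Gamma\cap S^{2N-1}$.

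The sets $s^{-1}V$ converge to $\Gamma$ locally in the Hausdorff sense as $s\to\infty$. Indeed, they are the slices $z_0=1/s$ of the affine cone over the projective closure of $V$, the set $\Gamma$ is the slice $z_0=0$, and $z_0$ is an open map on that cone. Thus $\dist(z,\Gamma)=o(|z|)$ on $V$, and $\dist(z,V)=o(|z|)$ on $\Gamma$.

The compact semialgebraic set $\Lambda$ is a neighborhood retract in the sphere. Extending homogeneously gives a retraction $\beta$ from a conical neighborhood of $\Gamma\setminus\{0\}$ onto $\Gamma\setminus\{0\}$. Both $\alpha$ and $\beta$ move a point $z$ by $o(|z|)$ when its distance from $V$, or equivalently from $\Gamma$, is $o(|z|)$. So, for $0\leq c\leq1$, the formulas
\begin{equation*}
\alpha\big((1-c)z+c\beta(z)\big)\quad(z\in V),\qquad\beta\big((1-c)z+c\alpha(z)\big)\quad(z\in\Gamma)
\end{equation*}
define proper homotopies outside a compact set. They join the identity maps to $\alpha\beta$ and $\beta\alpha$, respectively. Therefore
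\begin{equation*}
\beta^*:H^*(\Lambda)=H^*_\infty(\Gamma)\longrightarrow H^*_\infty(V)
\end{equation*}
is an isomorphism. In particular, $\Lambda$ has the integral cohomology of $S^{2d-1}$.

\textbf{Step 2}: \textit{The Gysin sequence.} This step follows Prill \cite{Prill}. Choose a linear map $\pi:\C^N\to\C^d$ whose kernel meets $\Gamma$ only at $0$. It induces a map of circle bundles from $\Lambda\to P$ to $S^{2d-1}\to\P^{d-1}$. Let $\eta\in H^2(P)$ be the Euler class, which is pulled back from $\P^{d-1}$. We have the exact sequence
\begin{equation*}
H^{j-2}(P)\xrightarrow{\ \eta\ }H^j(P)\to H^j(\Lambda)\to H^{j-1}(P)\xrightarrow{\ \eta\ }H^{j+1}(P).
\end{equation*}
By Step 1, $P$ is connected and $H^j(\Lambda)=0$ for $j=2,4,\ldots,2d-2$. Hence $\eta^{d-1}$ generates $H^{2d-2}(P)$. For dimension reasons, $H^{2d-1}(\Lambda)\to H^{2d-2}(P)$ is an isomorphism. By naturality,
\begin{equation*}
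(\pi|_\Gamma)^*:H^{2d-1}_\infty(\C^d)\longrightarrow H^{2d-1}_\infty(\Gamma)
\end{equation*}
is surjective.

\textbf{Step 3}: \textit{The degree.} By the choice of $\pi$, the map $\pi|_V$ is finite of degree $\deg V$. So the induced map $H^{2d-1}_\infty(\C^d)\to H^{2d-1}_\infty(V)$ is multiplication by $\deg V$ on $\Z$.

Far out on $V$, the ratio $|\pi(z)|/|z|$ is bounded below, and $|\pi(z)-\pi\beta(z)|=o(|z|)$. The straight-line homotopy is therefore proper, and it gives $(\pi|_V)^*=\beta^*\circ(\pi|_\Gamma)^*$. This composition is surjective by Steps 1 and 2. Thus $\deg V=1$.
\end{proof}

\subsection{Completion of the proofs}

\begin{proof}[Proof of Theorem \ref{thm:metric}]
Conditions (1) and (2) are equivalent by Proposition \ref{prop:reach} and Federer's theorem.

Suppose they hold, and choose $\kappa>0$ with $\kappa_{\tilde X}\leq\kappa$. Let $p$ be the nearest point projection of Lemma \ref{lem:graph}(1). For $x\in\tilde X$ we have $|p(z)-x|\leq2|z-x|$. So for $s\leq1/(16\kappa)$, the homotopy $p((1-c)y+cx)$ contracts $\tilde X\cap B(x,s)$ inside $\tilde X\cap B(x,2s)$. This proves (3). By Lemma \ref{lem:graph}(2),
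\begin{equation}\label{eq:volume}
\vol(\tilde X\cap B(x,\rho))\leq(1+16\kappa^2\rho^2)^d\,\omega\rho^{2d}
\end{equation}
for $\rho\leq1/(16\kappa)$. Taking $\rho$ small proves (4).

Now suppose that $X$ is not sch\"on, and take $M_n\to V$ as in Proposition \ref{prop:limit}.

Assume (4) holds. By monotonicity of \eqref{eq:ratio}, we have $\vol(M_n\cap B(0,s))\leq\theta\omega s^{2d}$ whenever $\epsilon_ns\leq\rho$. Letting $n\to\infty$ and then $s\to\infty$ gives $\deg V\leq\theta<2$, a contradiction.

Assume (3) holds. We claim that $V$ is linearly contractible, which contradicts Proposition \ref{prop:rigid}. Let $v\in V$ and let $f:S^j\to V\cap B(v,s)$ be continuous. Denote by $p_n$ and $p$ the nearest point projections to $M_n$ and $V$. By \eqref{eq:normalized} and Lemma \ref{lem:graph}(1), for large $n$ they are defined and continuous on a fixed neighborhood of any given compact subset of $V$.

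The maps $f_n=p_n\circ f$ converge uniformly to $f$, and $v_n=p_n(v)$ converges to $v$. For large $n$, the image of $f_n$ lies in $B(v_n,2s)$. As $\epsilon_n\to0$, condition (3) then extends $f_n$ to a map $F_n$ of the ball into $M_n\cap B(v_n,2\lambda s)$. The image of $F_n$ lies within $o(1)$ of $V$. So $p\circ F_n$ contracts $p\circ f_n$ in $V\cap B(v,3\lambda s)$. Finally, $p((1-c)f+cf_n)$ is a homotopy from $f$ to $p\circ f_n$ in the same set. This proves the claim with $\mu=3\lambda$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:lipschitz}]
Since $X$ is smooth, $X'$ is locally bi-Lipschitz homeomorphic to a Euclidean ball. A complex analytic set with this property is smooth \cite{Sampaio}. Suppose the homeomorphism and its inverse are $c$-Lipschitz. If $X$ satisfies Theorem \ref{thm:metric}(3) with constants $\rho$ and $\lambda$, then $X'$ satisfies it with $\rho/c$ and $c^2\lambda$. Hence $X'$ is sch\"on.
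\end{proof}

\begin{example}\label{ex:sharp}
Let $X=\{x_1=(x_2-1)^2\}\subset(\C^*)^2$. It is not sch\"on, as $\init_{(1,0)}X$ is a double line. In terms of \eqref{eq:inequality}, the secant joining $(\epsilon^2,1+\epsilon)$ to $(\epsilon^2,1-\epsilon)$ has length about $2\epsilon$ and is almost normal to $X$.

The isogeny $(z_1,z_2)\mapsto(z_1^2,z_2)$ is linear in logarithmic coordinates. It maps the sch\"on line $\{z_1=z_2-1\}$ isomorphically onto $X$. So $X$ has bounded second fundamental form, and it is bi-Lipschitz homeomorphic to a sch\"on variety for the inner metrics.

The preimage of $X$ under the isogeny is a union of two lines. Hence $\tilde X$ is a union of two manifolds of positive reach. By \eqref{eq:volume}, the bound in Theorem \ref{thm:metric}(4) holds for $X$ with any $\theta>2$, once $\rho$ is small.
\end{example}

\section{The Grassmannian $\Gr_0(r,n)$}\label{sec:grassmannian}

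Let $\widehat{\Gr}_0(r,n)\subset(\C^*)^{\binom nr}$ be the affine cone over $\Gr_0(r,n)$, with Pl\"ucker coordinates $p_I$. Given $s\in\C^{\binom nr}$, a point of this cone \textit{solves the scattering equations} for $s$ if it is a critical point of $\sum_Is_I\log p_I$; see \cite{CEGM}.

\begin{theorem}\label{thm:grassmannian}
The Grassmannian $\Gr_0(r,n)$ is sch\"on if and only if there is a constant $C$ such that
\begin{equation}\label{eq:scattering}
\left|\sum_Is_I\,\frac{p_I(y)}{p_I(x)}\right|\ \leq\ C\,\max_I|s_I|\cdot\max_I\left|\frac{p_I(y)}{p_I(x)}-1\right|^2
\end{equation}
for all $s$, all solutions $x$ of the scattering equations for $s$, and all $y\in\widehat{\Gr}_0(r,n)$.
\end{theorem}

\begin{proof}
A monomial change of coordinates identifies the cone with $\Gr_0(r,n)\times\C^*$, so one is sch\"on exactly when the other is. The point $x$ solves the scattering equations for $s$ if and only if $s\in L_x^\perp$. Since $(1,\ldots,1)\in L_x$, we then have $\sum_Is_I=0$. So the left side of \eqref{eq:scattering} is $|\langle s,\xi(x,y)\rangle|$, and the statement follows from Theorem \ref{thm:identity}.
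\end{proof}

By \cite{CL1}, inequality \eqref{eq:scattering} holds for $(r,n)=(3,8)$, and $\Gr_0(3,8)$ has a tubular neighborhood of constant radius in the Pl\"ucker torus. By \cite{CL2}, both statements fail for $\Gr_0(3,n)$ with $n\geq12$. Corollary \ref{cor:lipschitz} shows that these Grassmannians, with the metric of the Pl\"ucker torus, are not even bi-Lipschitz homeomorphic to a sch\"on variety.

\begin{thebibliography}{99}

\bibitem{BPR} S.~Basu, R.~Pollack, and M.-F.~Roy. \textit{Algorithms in Real Algebraic Geometry}. Springer, second edition, 2006.

\bibitem{BFLS} L.~Birbrair, A.~Fernandes, L\^e D.~T., and J.~E.~Sampaio. Lipschitz regular complex algebraic sets are smooth. \textit{Proc. Amer. Math. Soc.} 144 (2016), 983--987.

\bibitem{CEGM} F.~Cachazo, N.~Early, A.~Guevara, and S.~Mizera. Scattering equations: from projective spaces to tropical Grassmannians. \textit{J. High Energy Phys.} 2019, no.~6, 39.

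\bibitem{Chirka} E.~M.~Chirka. \textit{Complex Analytic Sets}. Kluwer, 1989.

\bibitem{Corey} D.~Corey. Initial degenerations of Grassmannians. \textit{Selecta Math.} 27 (2021). arXiv:1708.03060.

\bibitem{CL1} D.~Corey and D.~Luber. The Grassmannian of $3$-planes in $\C^8$ is sch\"on. arXiv:2206.14993.

\bibitem{CL2} D.~Corey and D.~Luber. Singular matroid realization spaces. arXiv:2307.11915.

\bibitem{Federer} H.~Federer. Curvature measures. \textit{Trans. Amer. Math. Soc.} 93 (1959), 418--491.

\bibitem{FS1} A.~Fernandes and J.~E.~Sampaio. On Lipschitz rigidity of complex analytic sets. arXiv:1705.03085.

\bibitem{FS2} A.~Fernandes and J.~E.~Sampaio. On characterization of smoothness of complex analytic sets. arXiv:2110.08199.

\bibitem{Gubler} W.~Gubler. A guide to tropicalizations. \textit{Contemp. Math.} 589 (2013), 125--189.

\bibitem{HKT} P.~Hacking, S.~Keel, and J.~Tevelev. Stable pair, tropical, and log canonical compactifications of moduli spaces of del Pezzo surfaces. \textit{Invent. Math.} 178 (2009), 173--227.

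\bibitem{Halupczok} I.~Halupczok. Non-Archimedean Whitney stratifications. \textit{Proc. Lond. Math. Soc.} 109 (2014), 1304--1362.

\bibitem{HK} D.~Helm and E.~Katz. Monodromy filtrations and the topology of tropical varieties. \textit{Canad. J. Math.} 64 (2012), 845--868.

\bibitem{Kouchnirenko} A.~G.~Kouchnirenko. Poly\`edres de Newton et nombres de Milnor. \textit{Invent. Math.} 32 (1976), 1--31.

\bibitem{Luxton} M.~Luxton. \textit{The log canonical compactification of the moduli space of six lines in $\P^2$}. Ph.D. thesis, University of Texas at Austin, 2008.

\bibitem{MS} D.~Maclagan and B.~Sturmfels. \textit{Introduction to Tropical Geometry}. Amer. Math. Soc., 2015.

\bibitem{Prill} D.~Prill. Cones in complex affine space are topologically singular. \textit{Proc. Amer. Math. Soc.} 18 (1967), 178--182.

\bibitem{Robinson} A.~Robinson. \textit{Complete Theories}. North-Holland, 1956.

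\bibitem{Sampaio} J.~E.~Sampaio. Bi-Lipschitz homeomorphic subanalytic sets have bi-Lipschitz homeomorphic tangent cones. \textit{Selecta Math.} 22 (2016), 553--559.

\bibitem{Stacks} The Stacks Project Authors. \textit{The Stacks Project}. \url{https://stacks.math.columbia.edu}.

\bibitem{Stoll} W.~Stoll. The growth of the area of a transcendental analytic set, I and II. \textit{Math. Ann.} 156 (1964), 47--78 and 144--170.

\bibitem{Teissier} B.~Teissier. Vari\'et\'es polaires II: multiplicit\'es polaires, sections planes, et conditions de Whitney. \textit{Lecture Notes in Math.} 961 (1982), 314--491.

\bibitem{Tevelev} J.~Tevelev. Compactifications of subvarieties of tori. \textit{Amer. J. Math.} 129 (2007), 1087--1104.

\end{thebibliography}

\end{document}
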